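# The chromatic number of an $n$-sphere of radius greater than 1/2 is at least $n+2$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the spherical Hadwiger–Nelson problem: how many colors does the $n$-dimensional sphere of radius $r$ need if points at Euclidean distance 1 must get different colors? In 1983 Lovász proved that $n+1$ colors are necessary for every $r>1/2$, whereas $n+2$ colors suffice when $r$ is close to $1/2$. For $n=2$ the lower bound 4 was conjectured by Simmons in 1976 and proved by Cherkashin and Voronov. We close the gap in all dimensions: $n+2$ colors are necessary for all $n\ge 2$ and $r>1/2$. No regularity of the color classes is assumed. The same bound holds on every closed Riemannian $n$-manifold, for every distance below the injectivity radius.

## 1. Introduction

Let $S^n(r)\subset\mathbb R^{n+1}$ be the sphere of radius $r$. Its *chromatic number* $\chi(S^n(r))$ is the least $k$ for which there is a partition
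$$S^n(r)=A_1\sqcup\dots\sqcup A_k,\qquad \|x-y\|\neq1\quad\text{for all } i \text{ and all } x,y\in A_i .$$
The sets $A_i$ are arbitrary. The answer is 1 for $r<1/2$ and 2 for $r=1/2$, so only $r>1/2$ is of interest.

Simmons [14] conjectured that $\chi(S^2(r))\ge4$ for all $r>1/2$. Erdős conjectured that, for fixed $r>1/2$, the chromatic number tends to infinity with the dimension. Lovász [8] confirmed the latter by proving
$$\chi(S^n(r))\ge n+1,\qquad r>1/2 .$$
His strongly self-dual polytopes give $n+2$ for special radii accumulating at $1/2$. For a general radius one places such a polytope on a hyperplane section and loses one color. On the other hand, projecting the facets of a regular simplex onto the sphere shows that
$$\chi(S^n(r))\le n+2\qquad\text{for } r \text{ close to } 1/2 .$$

Raigorodskii [13] showed that the growth in $n$ is exponential for every fixed $r>1/2$; recent upper bounds are given in [1]. These estimates do not decide between $n+1$ and $n+2$ when the dimension is fixed and $r$ approaches $1/2$. Cherkashin and Voronov [3] decided this for $n=2$ by proving Simmons' conjecture. To our knowledge the question has remained open for every $n\ge3$. Our main result answers it.

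**Theorem 1.1.** *For all $n\ge2$ and $r>1/2$,*
$$\chi(S^n(r))\ge n+2 .$$

By the de Bruijn–Erdős compactness theorem, each of these spheres therefore contains a finite unit distance graph of chromatic number $n+2$. The assumption $n\ge2$ is needed, since all but countably many circles are 2-colorable.

The proof uses no symmetry of the sphere, so we work in a wider setting. Let $X$ be a closed connected smooth Riemannian manifold of dimension $n\ge2$, with distance $\rho$ and injectivity radius $\iota$, and let $0<d<\iota$. A set *realizes* $d$ if it contains two points at distance $d$. The topological part of the proof is the following statement.

**Theorem 1.2.** *If $n+1$ open subsets of $X$ have dense union, then one of them realizes $d$.*

For small radii, Theorem 1.1 gives the exact value.

**Corollary 1.1.** *If $n\ge2$ and $\frac12<r<\frac12\sqrt{\frac{n+3}{n+2}}$, then $\chi(S^n(r))=n+2$.*

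A theorem of Hopf [6] implies that if $X$ is covered by $n+1$ *closed* sets, then one of them realizes $d$. In these terms, we show that closedness can be dropped.

**Theorem 1.3.** *If $X$ is covered by $n+1$ arbitrary sets, then one of them realizes $d$.*

Our starting point is Voronov's proof [16] that the plane with an interval of forbidden distances needs seven colors. He records at each point its *multicolor*, the set of colors occurring arbitrarily close to it. He also assigns an *index* to *complementary arcs*, which are traced by the two ends of a moving unit segment, and obtains a contradiction by estimating this index in two ways. We replace arcs by $(n-1)$-dimensional spheres and the index by a degree modulo 2. The two families of segments that we compare are those of Hopf's proof.

With a single forbidden distance there are two further difficulties. First, an arbitrary coloring need not have any monochromatic regions. In Section 3 we show that a proper coloring in $n+1$ colors would nevertheless produce a counterexample to Theorem 1.2. Second, the ends of a segment may now have the same multicolor, and then the index may be undefined. In Section 4 we show that such segments cannot form a continuum, and in Section 5 that they are consequently too few to change the index.

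Reductions from arbitrary to measurable colorings have recently been found for the Euclidean plane [12], for Euclidean spaces of dimension at least four [4], and for the hyperbolic plane [17]. We do not use them.

## 2. Preliminaries

Throughout, $X$, $n$ and $d$ are as above, and the colors are $0,1,\dots,n$. A *segment* is an ordered pair $(p,q)$ with $\rho(p,q)=d$. Let $M$ be the space of all segments, and put
$$S(x)=\{y\in X:\rho(x,y)=d\}.$$
We need three standard consequences of the inequality $d<\iota$.

**Property 1.** Geodesics of length at most $\iota$ are shortest paths. The map $v\mapsto\exp_x(dv)$ is a homeomorphism from the unit sphere of $T_xX$ onto $S(x)$. In particular, $S(x)$ is connected.

For $y\in S(x)$, let $e(x,y)\in T_xX$ be the corresponding unit vector.

**Property 2.** The function $\rho$ is smooth near every segment $(x,y)$, and the gradient of $\rho(\cdot,y)$ at $x$ is $-e(x,y)$.

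**Property 3.** For each $s\in[0,d]$, the map
$$(x,v)\mapsto\big(\exp_x(-sv),\ \exp_x((d-s)v)\big)$$
identifies the unit tangent bundle of $X$ with $M$. Thus $M$ is a closed manifold of dimension $2n-1$.

**Observation 2.1.** *If $V\subset X$ is open, then so is $V^*=\{x:S(x)\cap V\ne\emptyset\}$.*

Indeed, $V^*$ is the image of an open subset of $M$ under the bundle projection $(p,q)\mapsto p$.

**Observation 2.2.** *Let $q\in S(p)$ and $q'\neq q$. Every neighborhood of $p$ contains a nonempty open set of points $z$ for which $\rho(z,q)-d$ and $\rho(z,q')-d$ have opposite signs.*

*Proof.* The condition is open, so it suffices to find one such $z$. If $\rho(p,q')>d$, move $p$ slightly towards $q$. If $\rho(p,q')<d$, move it slightly away from $q$. If $\rho(p,q')=d$, the unit vectors $e=e(p,q)$ and $e'=e(p,q')$ are distinct. In the direction $e-e'$, the distances to $q$ and $q'$ then have derivatives $\langle e,e'\rangle-1<0$ and $1-\langle e,e'\rangle>0$. ∎

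Put $\eta=\min\{d,\iota-d\}$.

**Observation 2.3.** *If $0<\rho(x,x')<\eta$, then there is a point $w\in S(x)\cap S(x')$, and the vectors $e(w,x)$, $e(w,x')$ are linearly independent.*

*Proof.* Let $s=\rho(x,x')$, and let $\gamma$ be the unit speed geodesic with $\gamma(0)=x$ and $\gamma(s)=x'$. The points $\gamma(d)$ and $\gamma(-d)$ of $S(x)$ lie at distances $d-s$ and $d+s$ from $x'$. Since $S(x)$ is connected, $w$ exists.

The two vectors are distinct because $x\ne x'$. If they were opposite, a geodesic of length $2d$ would join $x$ to $x'$. Its initial part of length $t=\min\{2d,\iota\}$ is a shortest path. Hence $s\ge t-(2d-t)=2\eta$, which is false. ∎

**Observation 2.4.** *There are an odd $m\ge3$ and points $v_1,\dots,v_m$ such that $\rho(v_j,v_{j+1})=d$ for all $j$ modulo $m$, and the vectors $e(v_1,v_2)$, $e(v_1,v_m)$ are linearly independent.*

*Proof.* Take a segment $(x_0,x_k)$ and divide the shortest path between its ends by points $x_1,\dots,x_{k-1}$ into $k$ equal parts shorter than $\eta$. Between $x_{j-1}$ and $x_j$ insert the point given by Observation 2.3. This produces a closed walk of length $2k+1$. Start it at one of the inserted points. ∎

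**Definition 2.1.** A coloring of $X$ is **proper** if no color class realizes $d$.

**Definition 2.2** (after [16]). Let $A_0,\dots,A_n$ be sets whose union is dense in $X$. The **multicolor** of $x$ with respect to these sets is
$$C(x)=\{i:x\in\overline{A_i}\}.$$

The multicolor is never empty. Every point $x$ has a neighborhood in which all points $z$ satisfy $C(z)\subset C(x)$.

## 3. Colorings with arbitrary classes

In this section we suppose that $X=A_0\sqcup\dots\sqcup A_n$ is a proper coloring.

For the two-dimensional sphere, the next argument is due to Cherkashin and Voronov [3]. Odd cycles were attached to prescribed points earlier by O'Donnell [11].

**Proposition 3.1.** *The classes $A_1,\dots,A_{n-1}$ cannot all be dense in $X$.*

*Proof.* Suppose they are, and take $v_1,\dots,v_m$ from Observation 2.4. Choose vectors $t_j\in T_{v_j}X$ such that
$$\langle t_j,e(v_j,v_{j+1})\rangle\ne0\quad(1\le j\le m),\qquad \langle t_1,e(v_1,v_m)\rangle=0 .$$
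For each $j$ choose $w_{j,1},\dots,w_{j,n-1}\in S(v_j)$ so that the vectors $e(v_j,w_{j,k})$ form a basis of $t_j^\perp$. Consider the $mn$ equations
$$\rho(z_j,w_{j,k})=d,\qquad \rho(z_j,z_{j+1})=d\qquad(1\le j\le m,\ 1\le k\le n-1)\tag{1}$$
for an unknown point $(z_1,\dots,z_m)$ of the $mn$-dimensional manifold $X^m$. One solution is $z_j=v_j$.

We check that the differential of the system at this solution is invertible. Let $(\xi_1,\dots,\xi_m)$ lie in its kernel. By Property 2, the first group of equations gives $\xi_j=\lambda_jt_j$, and the second gives
$$\lambda_j\langle t_j,e(v_j,v_{j+1})\rangle+\lambda_{j+1}\langle t_{j+1},e(v_{j+1},v_j)\rangle=0 .$$
For $j=m$ the second term vanishes, so $\lambda_m=0$. Taking $j=m-1,\dots,1$ in turn, we find that all $\lambda_j$ vanish.

By the implicit function theorem, (1) remains solvable after any sufficiently small displacement of the points $w_{j,k}$. Move each $w_{j,k}$ into the dense set $A_k$. The resulting points $z_j$ can have only the colors $0$ and $n$. They form a closed walk of odd length, so two consecutive points have the same color, a contradiction. ∎

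We now look at where the colors are locally dense. Put
$$V_i=\operatorname{int}\overline{A_i},\qquad N(y)=\{i:S(y)\cap V_i\neq\emptyset\}=\{i:y\in V_i^*\}.$$
Perturbations like the one in the next lemma are used in [3, 7].

**Lemma 3.1.** *If $I\subset N(y)$ and $|I|\le n$, then $C(y)$ contains a color outside $I$.*

*Proof.* For each $i\in I$, the directions $e(y,w)$ with $w\in S(y)\cap V_i$ form a nonempty open subset of the unit sphere of $T_yX$. Such a subset lies in no proper linear subspace. We can therefore choose points $w_i\in S(y)\cap V_i$, one at a time, so that the vectors $e(y,w_i)$, $i\in I$, are linearly independent.

Then $z\mapsto(\rho(z,w_i))_{i\in I}$ is a submersion at $y$. Each $w_i$ is a limit of points $w_i'\in A_i$. By the implicit function theorem, every neighborhood of $y$ contains a point $z$ with $\rho(z,w_i')=d$ for all $i\in I$ and suitable $w_i'\in A_i$. The color of $z$ is not in $I$. Since there are finitely many colors, one color outside $I$ occurs in every neighborhood of $y$. ∎

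**Proposition 3.2.** *If $X$ has a proper coloring in $n+1$ colors, then there are open sets $U_0,\dots,U_n$ with dense union, none of which realizes $d$.*

*Proof.* The set $F=V_0^*\cap\dots\cap V_n^*$ is open by Observation 2.1. We first show that it is empty.

Let $y\in F$. Applying Lemma 3.1 to the set of all colors other than $i$, we obtain $i\in C(y)$. Thus $F\subset\overline{A_i}$, and since $F$ is open, $F\subset V_i$ for every $i$. It follows that every point at distance $d$ from a point of $F$ also belongs to $F$. By Observation 2.3, the set $F$ contains the open ball of radius $\eta$ around each of its points. As $X$ is connected, either $F=\emptyset$ or $F=X$. In the second case all color classes are dense, contrary to Proposition 3.1.

Hence $|N(y)|\le n$ for every $y$. Lemma 3.1 with $I=N(y)$ now gives a color in $C(y)\setminus N(y)$. This means that the closed sets
$$L_i=\overline{A_i}\setminus V_i^*$$
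cover $X$. Their boundaries are nowhere dense, so their interiors $U_i$ have dense union. Finally, $U_i\subset V_i$ and $U_i\cap V_i^*=\emptyset$, so $U_i$ does not realize $d$. ∎

## 4. Multicolors at the ends of a segment

In this section and the next we suppose that $U_0,\dots,U_n$ are open sets with dense union, none of which realizes $d$. We may assume that all of them are nonempty, since an empty one can be replaced by a small ball. Put $K_i=\overline{U_i}$. Multicolors now refer to this family.

**Observation 4.1.** *If $z\in U_i$, then $S(z)\cap K_i=\emptyset$.*

*Proof.* The open set $U_i^*$ is disjoint from $U_i$, and hence from $K_i$. It contains $S(z)$. ∎

The following exclusion principle appears for planar maps in Sokolov and Voronov [15], and for measurable colorings in [12].

**Observation 4.2.** *Let $\Gamma\subset K_i$ be connected, and let $q,q'\in\Gamma$. If $\rho(z,q)-d$ and $\rho(z,q')-d$ have opposite signs, then $z\notin U_i$.*

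Indeed, $S(z)$ meets $\Gamma$ by the intermediate value theorem, and Observation 4.1 applies.

The closed sets $K_i$ may well realize $d$. However, a segment cannot move while the multicolors of its two ends stay equal.

**Proposition 4.1.** *Let $Z\subset M$ be a compact set such that $C(p)=C(q)$ for every $(p,q)\in Z$. Then $Z$ is totally disconnected.*

*Proof.* Suppose that a component $Q$ of $Z$ has more than one point. Choose $(p_0,q_0)\in Q$ with $|C(p_0)|$ as small as possible, and put $\sigma=C(p_0)=C(q_0)$. Let $W$ be an open set containing $p_0$ and $q_0$ such that $C(z)\subset\sigma$ for all $z\in W$.

In a compact connected metric space with more than one point, every point lies in arbitrarily small compact connected subsets with more than one point [10, Chapter V]. Take such a subset $Q'\subset Q\cap(W\times W)$ containing $(p_0,q_0)$. By the minimality of $|\sigma|$,
$$C(p)=C(q)=\sigma\qquad\text{for all }(p,q)\in Q'.$$
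At least one of the two projections of $Q'$ to $X$ has more than one point. By symmetry, assume that it is the second, and call it $\Gamma$. Then $\Gamma$ is connected, contains $q_0$ and a point $q'\ne q_0$, and lies in $K_i$ for every $i\in\sigma$.

By Observation 2.2, there is a nonempty open subset of $W$ on which $\rho(z,q_0)-d$ and $\rho(z,q')-d$ have opposite signs. By density, it contains a point $z$ of some $U_i$. Then $i\in C(z)\subset\sigma$, so $\Gamma\subset K_i$. This contradicts Observation 4.2. ∎

## 5. Index of complementary spheres

All homology and cohomology groups have coefficients in $\mathbb Z_2$. Let $f_i(x)=\operatorname{dist}(x,K_i)$, and define $g:M\to\mathbb R^n$ by
$$g_j(p,q)=\big(f_j(p)-f_j(q)\big)-\big(f_0(p)-f_0(q)\big),\qquad j=1,\dots,n .$$
The map $g$ is continuous, and $g(q,p)=-g(p,q)$. Put $Z=g^{-1}(0)$.

**Observation 5.1.** *The set $Z$ is compact and totally disconnected.*

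*Proof.* The set $Z$ is closed in $M$. If $(p,q)\in Z$, then all $n+1$ differences $f_i(p)-f_i(q)$ equal the same number $c$. Taking $i\in C(p)$ gives $c\le0$, and taking $i\in C(q)$ gives $c\ge0$. So $c=0$, and therefore $C(p)=C(q)$. Now apply Proposition 4.1. ∎

Hopf's theorem says that $Z$ is nonempty, which is not yet a contradiction. We will show that $Z$ cannot be totally disconnected. For earlier work on the size of Hopf's coincidence sets, see [9].

**Definition 5.1.** Continuous maps $\gamma_1,\gamma_2:S^{n-1}\to X$ are **complementary spheres** if $\rho(\gamma_1(v),\gamma_2(v))=d$ for all $v$. We regard such a pair as a map $h:S^{n-1}\to M$, and write $[h]$ for the image of the fundamental class.

**Definition 5.2.** Let $G=g/\|g\|:M\setminus Z\to S^{n-1}$. The **index** of a class $\beta\in H_{n-1}(M\setminus Z)$ is
$$\operatorname{Ind}\beta=G_*\beta\in H_{n-1}(S^{n-1})=\mathbb Z_2 .$$

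The next lemma shows that the index is unchanged by a motion of complementary spheres, even if the motion passes through $Z$.

**Lemma 5.1.** *Let $P$ be a closed manifold of dimension $2n-1$, where $n\ge2$, and let $Y\subset P$ be compact and totally disconnected. Then the inclusion induces an isomorphism $H_{n-1}(P\setminus Y)\to H_{n-1}(P)$.*

*Proof.* Poincaré–Alexander–Lefschetz duality [2, Section VI.8] holds for every compact subset of $P$ and gives
$$H_k(P,P\setminus Y)\cong\check H^{\,2n-1-k}(Y),$$
where $\check H$ is Čech cohomology. The space $Y$ has arbitrarily fine finite covers by pairwise disjoint relatively open sets, so its Čech cohomology vanishes in positive degrees. Since $n\ge2$, the relative groups vanish for $k=n$ and $k=n-1$. The claim follows from the exact sequence of the pair. ∎

Fix $x\in U_0$ and identify $S^{n-1}$ with the unit sphere of $T_xX$. For $0\le s\le d/2$, consider the complementary spheres
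$$h_s(v)=\big(\exp_x(-sv),\ \exp_x((d-s)v)\big).$$
The family $h_0$ consists of the segments starting at $x$, and $h_{d/2}$ consists of the segments with midpoint $x$. These maps are homotopic in $M$. By Lemma 5.1, there is a unique class
$$\beta\in H_{n-1}(M\setminus Z)$$
whose image in $H_{n-1}(M)$ is $[h_0]=[h_{d/2}]$. We compute its index in two ways.

**Proposition 5.1.** $\operatorname{Ind}\beta=0$.

*Proof.* Let $q\in S(x)$. Then $f_0(x)=0$, and $f_0(q)>0$ by Observation 4.1. Any $j\in C(q)$ is therefore different from $0$, and
$$g_j(x,q)=f_j(x)+f_0(q)>0 .$$
Thus $h_0$ avoids $Z$, and so it represents $\beta$. Moreover, $G\circ h_0$ omits the point $(-1,\dots,-1)/\sqrt n$, so it is null-homotopic. ∎

**Proposition 5.2.** $\operatorname{Ind}\beta=1$.

*Proof.* If $h_{d/2}$ avoided $Z$, this would be Borsuk's theorem on the degree of an odd map. Since it may meet $Z$, we argue in the space of unordered segments.

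Let $M'$ be the quotient of $M$ by the free involution $(p,q)\mapsto(q,p)$. It is a closed manifold of dimension $2n-1$. Let $w\in H^1(M')$ be the class of the double covering $M\to M'$. The image $Z'$ of $Z$ is compact and locally homeomorphic to $Z$, so it is also totally disconnected.

Replacing $v$ by $-v$ exchanges the ends of $h_{d/2}(v)$. Hence $h_{d/2}$ and $G$ descend to maps
$$h':\mathbb{RP}^{n-1}\to M',\qquad G':M'\setminus Z'\to\mathbb{RP}^{n-1}.$$
Let $a$ be the generator of $H^1(\mathbb{RP}^{n-1})$. Both maps come from maps of double coverings, so $h'^*w=a$, and $G'^*a$ is the restriction of $w$.

By Lemma 5.1 there is a class $\alpha\in H_{n-1}(M'\setminus Z')$ whose image in $H_{n-1}(M')$ is $h'_*[\mathbb{RP}^{n-1}]$. Then
$$\langle a^{n-1},G'_*\alpha\rangle=\langle w^{n-1},h'_*[\mathbb{RP}^{n-1}]\rangle=\langle a^{n-1},[\mathbb{RP}^{n-1}]\rangle=1 ,$$
and hence $G'_*\alpha=[\mathbb{RP}^{n-1}]$.

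Let $\tau$ denote the transfer of a double covering, which sends a singular simplex to the sum of its two lifts [5, Section 2.B]. It commutes with maps of double coverings, and $\tau[\mathbb{RP}^{n-1}]=[S^{n-1}]$. The class $\tau\alpha\in H_{n-1}(M\setminus Z)$ therefore has image
$$\tau h'_*[\mathbb{RP}^{n-1}]=[h_{d/2}]$$
in $H_{n-1}(M)$. By uniqueness, $\tau\alpha=\beta$. Consequently,
$$G_*\beta=\tau G'_*\alpha=\tau[\mathbb{RP}^{n-1}]=[S^{n-1}].\qquad∎$$

Propositions 5.1 and 5.2 contradict each other. So the sets $U_0,\dots,U_n$ assumed in Section 4 do not exist, and Theorem 1.2 is proved.

## 6. Proof of the main result

*Proof of Theorem 1.3.* Suppose that $n+1$ sets cover $X$ and none of them realizes $d$. Shrinking them to a partition gives a proper coloring in $n+1$ colors. Proposition 3.2 then yields $n+1$ open sets with dense union, none of which realizes $d$. This contradicts Theorem 1.2. ∎

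*Proof of Theorem 1.1.* The injectivity radius of $S^n(r)$ is $\pi r$. Two of its points are at Euclidean distance 1 exactly when their geodesic distance is
$$d=2r\arcsin\frac1{2r}.$$
For $r>1/2$ we have $0<d<\pi r$, so Theorem 1.3 applies. ∎

*Proof of Corollary 1.1.* The lower bound is Theorem 1.1. The upper bound comes from the known simplex coloring [8, 13], and we include the calculation.

Put $k=n+2$ and view $S^n(1)$ as the unit sphere of the hyperplane $x_1+\dots+x_k=0$ in $\mathbb R^k$. Color a point by the index of one of its smallest coordinates. Suppose that $x$ and $y$ both have color $j$, and let $t=\langle x,y\rangle$. Every vector $z$ of the hyperplane satisfies $z_j^2\le(1-1/k)\|z\|^2$. Applying this to $z=x+y$, we get
$$0\le\sum_i(x_i-x_j)(y_i-y_j)=t+kx_jy_j\le t+\frac k4(x_j+y_j)^2\le t+\frac{k-1}{2}(1+t).$$
Thus $t\ge-\frac{n+1}{n+3}$, and
$$\|rx-ry\|^2=2r^2(1-t)\le4r^2\,\frac{n+2}{n+3}<1 .$$
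Every color class on $S^n(r)$ therefore has diameter less than 1. ∎

## 7. Conclusion

By Theorem 1.3 and Corollary 1.1, the least chromatic number of a closed Riemannian $n$-manifold, $n\ge2$, at a distance below its injectivity radius is exactly $n+2$.

The method stops at this value. A point of $X$ has $n$ degrees of freedom, so Lemma 3.1 excludes only $n$ colors at a time. In particular, we do not determine where the chromatic number of a sphere first increases.

**Question 7.1.** What is the supremum of those $R$ for which $\chi(S^n(r))=n+2$ for all $r\in(1/2,R)$?

Our argument also relies on all colors having the same forbidden distance. It is natural to ask whether this is necessary.

**Question 7.2.** Let $S^n(1)$, $n\ge2$, be covered by $n+1$ arbitrary sets. Must a single one of them realize every geodesic distance in $(0,\pi)$?
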